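\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dM}{d_{\mathcal{M}}}
\newcommand{\srb}{\mu_{\mathrm{SRB}}}

\begin{document}

\title[On Lanford's problem for expanding maps]{On Lanford's problem for discretizations of generic expanding maps of the circle}
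\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{introduction}
The statistics of smooth expanding maps have been well understood for more than fifty years. By the work of Krzy\.zewski and Szlenk \cite{KS}, every $C^2$ expanding map $f$ of the circle has a unique absolutely continuous invariant probability measure $\srb$, and the images $f^m_*\Leb$ of Lebesgue measure converge to it. A computer, however, does not iterate $f$. In the simplest model it iterates the \textit{discretization} $f_N$, which acts on a grid $E_N$ of $N$ equally spaced points by rounding $f(x)$ to the nearest grid point. Each orbit of $f_N$ is shadowed by a true orbit, but that orbit need not be typical. For instance, the discretization of $x\mapsto 2x$ with $N=2^k$ sends the whole grid to $0$ in $k$ steps. Such a collapse is usually regarded as an exceptional resonance between the map and the grid. G\'ora and Boyarsky \cite{GB} showed that it cannot affect orbits which visit a positive proportion of the grid, but for generic maps there are no such orbits when $N$ is large \cite{G3}.

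In 1998 Lanford \cite{La} asked whether, for most expanding maps, $m$ iterations of $f_N$ reproduce the statistics of $f$ in the range
\begin{equation}\label{range}
\log N\ll m\ll\sqrt N.
\end{equation}
In this range computed orbits have long separated from the true ones, but they are not yet expected to have closed up. He added that it might be safer to assume $\log m\ll\log N$. If $\Leb_N$ is the uniform measure on $E_N$, the question is whether
\begin{equation}\label{question}
(f_N^m)_*\Leb_N\longrightarrow\srb
\end{equation}
when $N\to\infty$ and $m$ stays in this range (see the introduction of \cite{GM1}).

Later work on this problem has taken ``most'' in the sense of Baire category. Flockermann \cite{Fl} and Vladimirov \cite{Vl} proved that, generically, the round-off errors made in a fixed number of steps are equidistributed. Guih\'eneuf \cite{G3} determined the asymptotic proportion of the grid which survives a fixed number of steps. Guih\'eneuf and Monge \cite{GM1} found the exact asymptotics of the Cram\'er distance between $(f_N^m)_*\Leb_N$ and $f^m_*\Leb$, for generic $C^r$ maps and fixed $m$. They studied longer times numerically in \cite{GM2}. Negative results are known in low regularity. For generic conservative homeomorphisms \cite{G1}, and for generic $C^1$ expanding maps of the circle \cite{G2}, the cycles of the discretizations accumulate at all invariant measures. The latter theorem is the closest to ours. It follows the orbit of one Baire generic point, and it gives no information on the uniform measure, on the times \eqref{range}, or on $C^2$ maps.

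We show that the answer to Lanford's question is negative for generic $C^2$ maps, throughout the range \eqref{range}. Fix any sequence of times with $m_N/\log N\to\infty$. Then, for a generic $C^2$ expanding map $f$, \textit{every} $f$-invariant probability measure is a limit point of the measures $(f_N^m)_*\Leb_N$, uniformly in $m\geq m_N$. The same is true of the Birkhoff averages of most grid points. The result holds in every class $C^r$ with $1\leq r<3$, and $N$ may be restricted to any infinite set, such as the powers of $2$. Thus collapse in nearly logarithmic time, along a subsequence of grids, is a generic phenomenon.

The reason is that the second derivative of a circle map vanishes somewhere. Near such a point the map can be made affine, with rational slope, by a perturbation that is small in $C^r$ for $r<3$. A positive proportion of the grid can then be mapped exactly halfway between two grid points, and all these values can be rounded up or down independently, by arbitrarily small perturbations. The main work is to show that these choices suffice to steer most of the grid to a given cycle in $O(\log N)$ steps. Local linearization, and moving finitely many orbits onto the grid, were used in the $C^1$ topology in \cite{G2}. To make the choices for different orbits consistent we use randomized rounding of a flow to a confluent one, an idea of Chen, Rajaraman and Sundaram \cite{CRS}.

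Section~\ref{sec:prel} contains the definitions and three auxiliary lemmas. In Section~\ref{sec:main} we first prove a perturbation result for maps with an affine piece (Theorem~\ref{thm:pert}). We then deduce the result on generic maps (Theorem~\ref{thm:gen} and Corollary~\ref{cor:lanford}), and finally obtain $C^\infty$ counterexamples which are dense in the $C^2$ topology (Theorem~\ref{thm:smooth}). We do not decide the problem for generic $C^r$ maps with $r\geq3$, or for measure-theoretic notions of a typical map.

\section{preliminaries}\label{sec:prel}

\subsection{Basic notions and definitions}
Let $\T=\R/\Z$, with its usual distance $d$. We write $|B|$ for the length of an arc or interval $B$. A $C^1$ map $f\colon\T\to\T$ is \textit{expanding} if $f'>1$. For $1\leq r\leq\infty$, let $\cE^r$ be the space of $C^r$ expanding maps with the $C^r$ topology. For non-integer $r$ we keep only the maps which are $C^r$ limits of smooth maps. Each $\cE^r$ is completely metrizable and contains $\cE^\infty$ as a dense subset. A property is \textit{generic} if it holds on a residual set. By $\cA$ we denote the set of maps in $\cE^\infty$ which are affine on some nondegenerate arc.

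Put $E_N=\{i/N:0\leq i<N\}\subset\T$. Let $P_N\colon\T\to E_N$ be the projection to the nearest point, with any fixed convention at midpoints.

\begin{defn}
The \emph{discretization} of $f$ is the map $f_N=P_N\circ f|_{E_N}$. A point $x\in E_N$ is a \emph{tie} of $f$ if $d(f(x),E_N)=\frac1{2N}$. A map $G\colon E_N\to E_N$ is a \emph{rounding} of $f$ if $d(G(x),f(x))\leq\frac1{2N}$ for all $x\in E_N$.
\end{defn}

If $f$ has no ties in $E_N$, then all maps sufficiently $C^0$-close to $f$ have no ties and have the same discretization as $f$.

\begin{lem}\label{lem:ties}
Let $G$ be a rounding of $f\in\cA$. There are maps $g\in\cA$, arbitrarily close to $f$ in the $C^\infty$ topology, which have no ties in $E_N$ and satisfy $g_N=G$.
\end{lem}
\begin{proof}
Take a smooth $\psi\colon\T\to\R$ with $\psi(x)=G(x)-f(x)\in[-\frac1{2N},\frac1{2N}]$ for $x\in E_N$. We may choose $\psi$ to vanish on some arc on which $f$ is affine. Put $g=f+t\psi$ with a small $t>0$. Then $d(g(x),G(x))\leq\frac{1-t}{2N}$ on $E_N$.
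\end{proof}

Throughout, $\chi\colon\R\to[0,1]$ is a smooth function which equals $1$ near $0$ and is supported in $(-\frac14,\frac14)$.

\subsection{Measures and periodic orbits}
For probability measures $\mu,\nu$ on $\T$, let $\|\mu-\nu\|$ be the total variation norm, and let $\dM(\mu,\nu)$ be the supremum of $\int\Phi\,d(\mu-\nu)$ over $1$-Lipschitz functions $\Phi$. The metric $\dM$ induces the weak$^*$ topology, and $\dM(\mu,\nu)\leq\|\mu-\nu\|$. The uniform probability measure on a finite set $O$ is denoted by $\mu_O$, and $\Leb_N=\mu_{E_N}$.

Let $\tilde f$ be a lift of an expanding map $f$. For $p\geq1$ the function $\tilde f^p(x)-x$ is an increasing bijection of $\R$, with derivative bounded away from zero. Hence for each $k\in\Z$ the equation $\tilde f^p(x)=x+k$ has exactly one solution $x_{p,k}(\tilde f)$, and all periodic points of $f$ arise in this way. It follows that a periodic orbit $O$ of $f$ has a \textit{continuation} $O_g$ for all expanding maps $g$ close to $f$. It has the same period as $O$, and its points lie within $C\|g-f\|_{C^0}$ of the corresponding points of $O$, where $C$ depends only on $f$ and $O$.

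Expanding maps of the circle have the periodic specification property. By a theorem of Sigmund \cite{Sig}, the measures $\mu_O$ on periodic orbits are therefore dense in the set of invariant probability measures.

\subsection{Distortion}
Given $1<\lambda<\Lambda$ and $K>0$, let $\cC$ be the set of $C^2$ circle maps with $\lambda\leq g'\leq\Lambda$ and $|g''|\leq K$. The following is a form of the classical distortion estimate.

\begin{lem}\label{lem:dist}
There is $C_0=C_0(\lambda,K)$ with the following property. Let $g_0,g_1,\ldots\in\cC$, and let $H_t$ be a lift of $g_{t-1}\circ\dots\circ g_0$, with $H_0=\mathrm{id}$. Let $Y$ be uniformly distributed on an interval $Q\subset\R$ with $\lambda^t|Q|\geq1$. Then for every arc $B\subset\T$:
\begin{enumerate}
\item[(a)] $C_0^{-1}|B|\leq\PP(H_t(Y)\in B \bmod 1)\leq C_0|B|$,
\item[(b)] $\PP(H_t(Y)-H_s(Y)\in B\bmod 1)\leq C_0|B|$ for $0\leq s<t$.
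\end{enumerate}
\end{lem}
\begin{proof}
Cut $Q$ into intervals $Q'$ with $1\leq|H_t(Q')|\leq2$. Since $|H_i(Q')|\leq2\lambda^{i-t}$ for $i\leq t$, the oscillation of $\log H_t'$ on $Q'$ is at most $2K/(\lambda(\lambda-1))$. So $H_t'$ is comparable to $1/|Q'|$ on $Q'$. The interval $H_t(Q')$ meets the lift of $B$ in a set of measure between $|B|$ and $2|B|$, which gives (a). The derivative of $H_t-H_s$ lies between $(1-\lambda^{-1})H_t'$ and $H_t'$, so the same argument gives (b).
\end{proof}

\subsection{Confluent flows}
A family of paths may leave the same vertex along different edges, whereas the orbits of a map cannot. The next lemma passes from the first situation to the second, by the randomized rounding of \cite{CRS}.

\begin{lem}\label{lem:flow}
Let $V,R$ be disjoint finite sets. Let $\pi$ be a probability measure on the paths $(x_0,\dots,x_n)$ with distinct vertices $x_0,\dots,x_{n-1}\in V$ and $x_n\in R$. Let $\pi_0$ be the law of $x_0$, and let $U(v)$ be the probability that the path contains $v$. Then there are a set $V_0$ with $\supp\pi_0\subset V_0\subset V$ and a random map $G\colon V_0\to V_0\cup R$ such that:
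\begin{enumerate}
\item[(a)] each $(v,G(v))$ is an edge of a path of positive $\pi$-measure,
\item[(b)] the orbit of each $x\in V_0$ reaches $R$, at a time $\tau(x)$ and a point $a(x)$,
\item[(c)] if $x,x'$ have law $\pi_0$ and $x,x',G$ are independent, then
$$
\EE\,\tau(x)\leq n\quad\text{and}\quad\PP(a(x)=a(x'))\leq\sum_vU(v)^2.
$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $F(v,v')$ be the probability that the path uses the edge $(v,v')$. For $v\in V$ we have
\begin{equation}\label{balance}
\pi_0(v)+\sum_{v'}F(v',v)=\sum_{v'}F(v,v').
\end{equation}
If $F$ is positive along a directed cycle, subtract its minimum from all edges of the cycle. After finitely many such operations we obtain $F'\leq F$ which satisfies \eqref{balance} and has no positive cycle. For $v\in V\cup R$ put $U'(v)=\pi_0(v)+\sum_{v'}F'(v',v)$, so that $U'\leq U$. Let $V_0=\{v\in V:U'(v)>0\}$. Independently for each $v\in V_0$, put $G(v)=v'$ with probability $F'(v,v')/U'(v)$. Then (a) and (b) hold.

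The orbit of $x$ never returns to a vertex, so it is a Markov chain with these transition probabilities. By induction along the acyclic graph, it visits $v$ with probability $U'(v)$. Hence $\EE\,\tau(x)\leq\sum_{v\in V}U(v)=n$. The orbit of $x'$ evolves as an independent copy of the chain until it first meets the orbit of $x$. So the two orbits meet with probability at most $\sum_vU'(v)^2$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Maps with an affine piece}

\begin{thm}\label{thm:pert}
Let $f\in\cA$, let $O$ be a periodic orbit of $f$, let $r\geq2$ be an integer and let $\eps>0$. There is $C>0$ such that for every sufficiently large $N$ there are a map $g\in\cA$ with no ties in $E_N$ and a cycle $\hat O$ of $g_N$ satisfying $\|g-f\|_{C^r}<\eps$, $\dM(\mu_{\hat O},\mu_O)<\eps$ and
$$
\|(g_N^m)_*\Leb_N-\mu_{\hat O}\|<\eps\quad\text{for all }m\geq C\log N.
$$
\end{thm}

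\begin{proof}
Let $c$ be an interior point of an arc on which $f$ is affine. Adding a small multiple of $(x-c)\chi(x-c)$ to $f$, and replacing $O$ by its continuation, we may assume that $f$ is affine with rational slope on a closed arc $J$. Let $q$ be the denominator of the slope. Choose $1<\lambda<\Lambda$ and $K$ with $\lambda<f'<\Lambda$ and $|f''|<K$. Since $f$ has finitely many fixed points, we may shrink $J$ so that
\begin{equation}\label{J}
f(J)\cap J=\emptyset\quad\text{and}\quad 0<|J|<\frac1{2\Lambda}.
\end{equation}
Let $I$ be the middle third of $J$ and let $p$ be the period of $O$. Fix $\eta\in(0,\frac14)$ with
\begin{equation}\label{eta}
6\eta+2p\sqrt{8\eta}<\eps.
\end{equation}
From now on $N$ is large, and implied constants do not depend on $N$.

We use the parameters
\begin{gather*}
M=\lfloor N^b\rfloor,\qquad \ell=1/M,\qquad\alpha=\ell^{r+1},\qquad\sigma=\alpha^3,\qquad\rho=\alpha^{-2},\\
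j=\lceil\log_\lambda(1/\alpha)\rceil,\qquad L=\lceil\log_\lambda(1/\sigma)\rceil,\qquad h=\lceil\log_\lambda N\rceil,\qquad\delta=\sigma\Lambda^{-2L}.
\end{gather*}
The number $1/\delta$ is at most a power of $M$ whose exponent depends only on $r,\lambda,\Lambda$. So we can fix $b>0$ small enough that
\begin{equation}\label{b}
N\delta^r\to\infty.
\end{equation}
In particular
\begin{equation}\label{scales}
\Lambda^{2j}/N\leq\Lambda^{2L}/N=o(\sigma),\qquad 2L\leq h,\qquad\alpha N\to\infty.
\end{equation}
Note also that $j$ and $h$ are comparable to $\log N$.

\medskip
{\bf Step 1: a random perturbation.}
Divide $\T$ into the cells $\Delta_k=[k\ell,(k+1)\ell)$, $k\in\Z/M\Z$. Fix a smooth $\varphi\colon\R\to[0,1]$ which equals $1$ on $[0,1]$ and is supported in $(-1,2)$. Put $\varphi_k(x)=\varphi(Mx-k)$ if $\Delta_k\not\subset J$, and $\varphi_k=0$ otherwise. Choose $\beta\in[0,1/N)$ so that $f+\beta$ has a tie in $I$. Let $\omega=(\omega_k)$ have independent coordinates, uniformly distributed on $[-1,1]$, and define
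$$
g_\omega=f+\beta+\alpha\sum_k\omega_k\varphi_k.
$$
Then $\|g_\omega-f\|_{C^0}=O(\alpha)$ and $\|g_\omega-f\|_{C^r}=O(\ell)$, so $g_\omega\in\cC$. These maps have three further properties.
\begin{enumerate}
\item[(P1)] On $I$ we have $g_\omega=f+\beta$. Hence there is a set $T$, consisting of the points of $E_N\cap I$ in one progression with difference $q/N$, all of whose elements are ties of every $g_\omega$.
\item[(P2)] For $x\in\Delta_k$, the value $g_\omega(x)$ depends only on $\omega_{k-1},\omega_k,\omega_{k+1}$. We say that $x$ \textit{reads} these coordinates. Points more than $3\ell$ apart read different coordinates.
\item[(P3)] If $x\in\Delta_k\setminus J$, then, given all coordinates other than $\omega_k$, the value $g_\omega(x)$ is uniformly distributed on an arc of length $2\alpha$.
\end{enumerate}

Let $n=k_0(2j+2)+1$, where the constant $k_0$ will be chosen in Step 2. A \textit{path} is a sequence $\gamma=(x_0,\dots,x_n)$ in $E_N$ with $d(x_{t+1},g_\omega(x_t))\leq\frac1{2N}$ for $t<n$. A \textit{random path} from $x_0$ is obtained by rounding to the nearest grid point and tossing an independent fair coin at each tie. Let $\pr(\gamma)$ be the probability of $\gamma$, given $\omega$ and $x_0$.

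A \textit{route} is a pair $(\gamma,y)$, where $\gamma$ is a path and $y\in x_n+[0,1/N)$. Its \textit{trace} is the sequence
$$
z_t=x_t\quad(0\leq t<n),\qquad z_{n+i}=g_\omega^i(y)\quad(0\leq i\leq h).
$$
It satisfies $d(z_{t+1},g_\omega(z_t))\leq2/N$. We call the route \textit{good} if:
\begin{enumerate}
\item[(G1)] the points $z_t$ are more than $5\Lambda\ell$ away from each other and from $O$,
\item[(G2)] at least $\log_2N$ of the points $x_0,\dots,x_{n-1}$ belong to $T$.
\end{enumerate}
We call a path \textit{regular} if it satisfies (G2) and the points $x_0,\dots,x_n$ are more than $4\Lambda\ell$ away from each other. The path of a good route is regular.

A \textit{random route} consists of a random path from a uniformly distributed $x_0\in E_N$, and a uniformly distributed $y\in x_n+[0,1/N)$. Given $\omega$, its law is $\pr(\gamma)\,dy$.

\medskip
{\bf Step 2: most routes are good.}
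We claim that $k_0$ can be chosen so that, for random $\omega$ and a random route,
\begin{equation}\label{good}
\PP(\text{the route is good})\geq1-\eta.
\end{equation}
By (P2), as long as the points of the trace are more than $3\ell$ apart, each of them reads coordinates that have not been read before. So the probability in \eqref{good} does not change if the step from $z_t$ to $z_{t+1}$ is made with $g_t=g_{\omega^t}$, where $\omega^0,\omega^1,\ldots$ are independent copies of $\omega$. In the rest of this step we work with this process.

Let $u\geq0$, and let $t\leq n+h$ satisfy $u+j+2\leq t\leq u+2j+1$. Put $u'=u+1$ if $z_u\notin J$, and $u'=u+2$ otherwise. By \eqref{J} we have $z_{u'-1}\notin J$, and clearly $j\leq t-u'\leq2j$. Condition on $z_0,\dots,z_{u'-1}$, on all $\omega^s$ with $s\geq u'$, and on all coordinates of $\omega^{u'-1}$ except the one whose cell contains $z_{u'-1}$. By (P3), the point $Y=g_{u'-1}(z_{u'-1})$ is then uniformly distributed on an arc of length $2\alpha\geq\lambda^{-(t-u')}$. For $u'\leq s\leq t$, \eqref{scales} gives
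\begin{equation}\label{track}
d\big(z_s,\,g_{s-1}\circ\dots\circ g_{u'}(Y)\big)\leq\frac2N\sum_{i=0}^{2j}\Lambda^i=o(\ell).
\end{equation}

First we check (G1). For $t\geq j+2$ take $u=t-j-2$. By \eqref{track} and Lemma~\ref{lem:dist}(a), the point $z_t$ lies within $5\Lambda\ell$ of a given point of $O$, or of a given $z_s$ with $s<u'$, with probability $O(\ell)$. By Lemma~\ref{lem:dist}(b), the same holds for $u'\leq s<t$. For $t<j+2$ the same argument applies with $u'=0$, if we write $z_0=P_N(Y)$ with $Y$ uniform on $\T$. Thus (G1) fails with probability $O((n+h)^2\ell)=o(1)$.

Next we check (G2). Let $B$ be a component of the preimage under $f$ of the middle third of $I$. By \eqref{J}, $B$ is disjoint from $J$. For $u,t$ as above, \eqref{track} and Lemma~\ref{lem:dist}(a), applied to the middle third of $B$, give
$$
\PP(z_t\in B\mid z_0,\dots,z_u)\geq c_1
$$
with a constant $c_1>0$. Suppose that $z_t\in B$ and $t+1<n$. By (P3), the conditional law of $g_t(z_t)$ is a mixture of uniform laws on arcs of length $2\alpha$ contained in $I$. Since $\alpha N\to\infty$, we have $z_{t+1}\in T$ with conditional probability at least $\frac1{2q}$.

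There are $j$ admissible values of $t$. Put $c_2=c_1/(2q)$. If $u+2j+2<n$, then, given $z_0,\dots,z_u$, the expected number of elements of $T$ among $z_{u+1},\dots,z_{u+2j+2}$ is at least $c_2j$. This number never exceeds $4j$, so it is at least $c_2j/2$ with conditional probability at least $c_2/8$.

Apply this to the $k_0$ consecutive blocks of length $2j+2$ which make up $z_1,\dots,z_{n-1}$. The number of successful blocks stochastically dominates a binomial variable with parameters $k_0$ and $c_2/8$. For (G2) we need only $2\log_2N/(c_2j)=O(1)$ successful blocks. So for a sufficiently large constant $k_0$, condition (G2) fails with probability at most $\eta/2$. This proves \eqref{good}. Note that $n=O(\log N)$.

\medskip
{\bf Step 3: regular paths rarely merge.}
Let $\gamma=(x_t)$ and $\gamma'=(x'_t)$ be random paths for the same random $\omega$. They use independent coins, and the pair $(x_0,x_0')$ is independent of $\omega$. We say that they \textit{merge at} $(s,t)$, where $1\leq s,t\leq n$, if $x_s=x'_t$ and $x_{s-1}\neq x'_{t-1}$. We claim that
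\begin{equation}\label{merge}
\PP(\gamma,\gamma'\text{ are regular and merge somewhere})\leq\frac{n^2}{\alpha N}.
\end{equation}

Suppose that both paths are regular and merge at $(s,t)$. Then the images of $x_{s-1}$ and $x'_{t-1}$ under $g_\omega$ are at most $1/N$ apart. Distinct grid points at distance at most $\frac1{2\Lambda}$ have images at least $\lambda/N$ apart. Hence $d(x_{s-1},x'_{t-1})>\frac1{2\Lambda}$, and by \eqref{J} one of these two points lies outside $J$. At the cost of a factor $2$ we may assume that $x'_{t-1}\notin J$.

If $d(x'_{t-1},x_i)\leq3\ell$ for some $i<n$, then $i\neq s-1$ and
$$
d(x_s,x_{i+1})=d(x'_t,x_{i+1})\leq3\Lambda\ell+1/N<4\Lambda\ell.
$$
This contradicts the regularity of $\gamma$. Using also the regularity of $\gamma'$, we get:
\begin{equation}\label{fresh}
x'_{t-1}\notin J,\text{ and it is more than }3\ell\text{ away from }x_0,\dots,x_{n-1},x'_0,\dots,x'_{t-2}.
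\end{equation}

Now generate $\gamma$, and then $x'_0,\dots,x'_{t-1}$, revealing only the coordinates of $\omega$ which are read on the way. These data decide whether \eqref{fresh} holds. If it does, then by (P2) the coordinates read by $x'_{t-1}$ have not been revealed. By (P3), the conditional probability that $x'_t=x_s$ is then at most $\frac1{2\alpha N}$. Summing over $s$ and $t$ gives \eqref{merge}.

Put $\kappa=2n^2/(\alpha N)$. We shall use two consequences of \eqref{merge}.
\begin{enumerate}
\item[(M1)] If $x_0=x'_0$ is a given point, then $\gamma,\gamma'$ are both regular and have the same endpoint with probability at most $\kappa$.
\item[(M2)] If $x_0,x'_0$ are independent and uniform, then $\gamma,\gamma'$ are both regular and have a common point with probability at most $\kappa$.
\end{enumerate}
Indeed, in (M1) paths which do not merge must be equal, and a regular path has $\pr(\gamma)\leq1/N$ by (G2) and (P1). In (M2), if the paths do not merge, then one of them contains the starting point of the other. This has probability at most $2(n+1)/N$.

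\medskip
{\bf Step 4: a small set of endpoints.}
Let $y_1,\dots,y_\rho$ be independent uniform points of $\T$, independent of $\omega$. For a path $\gamma$ and $1\leq a\leq\rho$ put
$$
w(\gamma,a)=\begin{cases}\pr(\gamma)/\rho&\text{if }(\gamma,y_a)\text{ is a good route,}\\0&\text{otherwise.}\end{cases}
$$
For $x\in E_N$, let $w_0(x)$ be the total weight of the pairs $(\gamma,a)$ such that $\gamma$ starts at $x$. Let $w_1(x)$ be the total weight of the pairs such that $\gamma$ contains $x$.

We have $w_0(x)=\frac1\rho\sum_a\psi_x(y_a)$, where $\psi_x(y)$ is the sum of $\pr(\gamma)$ over the paths $\gamma$ from $x$ for which $(\gamma,y)$ is a good route. By the definition of a route, by \eqref{good} and by (M1), respectively,
$$
\int\psi_x\,dy\leq\frac1N,\qquad\EE\sum_x\int\psi_x\,dy\geq1-\eta,\qquad\EE\int\psi_x^2\,dy\leq\frac\kappa N.
$$
Given $\omega$, the variable $w_0(x)$ has mean $\int\psi_x\,dy$ and variance at most $\rho^{-1}\int\psi_x^2\,dy$. Since $N\kappa/\rho=2n^2\alpha\to0$, we obtain
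\begin{equation}\label{w0}
\EE\sum_x\Big|w_0(x)-\frac1N\Big|\leq\eta+\sqrt{N\kappa/\rho}=\eta+o(1).
\end{equation}

Next, $\sum_xw_1(x)^2$ is at most $n+1$ times the sum of $w(\gamma,a)w(\gamma',a')$ over all $a,a'$ and all intersecting paths $\gamma,\gamma'$. Only regular paths contribute. Given $\omega$, a term with $a\neq a'$ has expectation at most $\pr(\gamma)\pr(\gamma')/(\rho^2N^2)$. A term with $a=a'$ has expectation at most $\pr(\gamma)\pr(\gamma')/(\rho^2N)$. Therefore (M2) gives
\begin{equation}\label{w1}
\EE\sum_xw_1(x)^2\leq(n+1)\kappa\Big(1+\frac N\rho\Big)=o(1).
\end{equation}

Call a pair $(\gamma,a)$ of positive weight \textit{blocked} if some point $g_\omega^i(y_{a'})$, with $a'\neq a$ and $0\leq i\leq h$, lies within $3\sigma$ of the trace of $(\gamma,y_a)$. Given $\omega$ and $y_a$, Lemma~\ref{lem:dist}(a) bounds the probability of this by
$$
6C_0\sigma\rho(h+1)(n+h+1)=O(\alpha\log^2N).
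$$
The expected total weight is at most $1$, so the expected weight of the blocked pairs is $o(1)$. We discard the blocked pairs. By \eqref{w0} and \eqref{w1} we can fix $\omega$ and $y_1,\dots,y_\rho$ so that the remaining weights satisfy
$$
\sum_x\Big|w_0(x)-\frac1N\Big|+\sum_xw_1(x)^2\leq2\eta.
$$
Their total differs from $1$ by at most $2\eta<\frac12$. Normalizing them gives a probability measure $\pi$ on paths. In the notation of Lemma~\ref{lem:flow},
\begin{equation}\label{pi}
\|\pi_0-\Leb_N\|\leq4\eta,\qquad\sum_vU(v)^2\leq8\eta.
\end{equation}

From now on write $g=g_\omega$. Call a pair $(\gamma,a)$ \textit{retained} if it still has positive weight, and call an index $a$ \textit{active} if it occurs in a retained pair. Let $V$ be the set of all points $x_0,\dots,x_{n-1}$ of the paths in retained pairs, and let $R$ be the set of their endpoints. The continuation $O_g$ lies within $O(\alpha)$ of $O$. So (G1) and the absence of blocked pairs give the following.
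\begin{enumerate}
\item[(S1)] The points $g^i(y_a)$, indexed by active $a$ and $0\leq i\leq h$, are at least $3\sigma$ away from each other and from $V$.
\item[(S2)] The trace of each retained pair is at least $3\sigma$ away from $O_g$.
\end{enumerate}
Since $\sigma N\to\infty$, the sets $V$ and $R$ are disjoint, and distinct active indices correspond to distinct points of $R$. We identify $R$ with the set of active indices.

\medskip
{\bf Step 5: the choice of roundings and phases.}
Let $G\colon V_0\to V_0\cup R$ be the random map given by Lemma~\ref{lem:flow}. Independently of $G$, choose independent uniform points $o_a\in O_g$, one for each active $a$. For $x\in V_0$ define $\theta(x)\in O_g$ by
$$
g^{\tau(x)+h}(\theta(x))=o_{a(x)}.
$$
Given $G$, each $\theta(x)$ is uniform on $O_g$, and $\theta(x),\theta(x')$ are independent whenever $a(x)\neq a(x')$. By Lemma~\ref{lem:flow}(c) and \eqref{pi}, for each $o\in O_g$,
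$$
\EE\big(\pi_0\{\theta=o\}-1/p\big)^2\leq8\eta.
$$
By Markov's inequality we also have $\EE\,\pi_0\{\tau>n/\eta\}\leq\eta$. So we can fix $G$ and the points $o_a$ in such a way that
\begin{equation}\label{phase}
\pi_0\{\tau>n/\eta\}+\|\theta_*\pi_0-\mu_{O_g}\|\leq\eta+p\sqrt{8\eta}.
\end{equation}

\medskip
{\bf Step 6: connecting the endpoints to the cycle.}
For each active $a$, pull $o_a$ back along the orbit of $y_a$. This gives a point $\zeta_a$ with
$$
g^h(\zeta_a)=o_a,\qquad d(g^i(\zeta_a),g^i(y_a))\leq\lambda^{i-h}\quad(0\leq i\leq h).
$$
In particular $d(\zeta_a,y_a)\leq1/N$, and $d(g^i(\zeta_a),g^i(y_a))\leq\sigma$ for $i\leq h-L$. The finite set
$$
S=O_g\cup\{g^i(\zeta_a):a\text{ active},\ 0\leq i\leq h\}
$$
satisfies $g(S)\subset S$. We claim that
\begin{equation}\label{sep}
\text{the points of }S\text{ are at least }\delta\text{ away from each other and from }V.
\end{equation}
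Put $O_1=g^{-L}(O_g)$ and $O_2=g^{-2L}(O_g)$, so that $O_g\subset O_1\subset O_2$. A point of $S\setminus O_1$ has the form $g^i(\zeta_a)$ with $i<h-L$. A point of $S\setminus O_2$ has this form with $i<h-2L$.

Let $\xi\neq\xi'$ be points of $S$. If both lie in $O_2$, then $g^{2L}$ maps an arc joining them onto a nondegenerate path with endpoints in $O_g$. Its length is bounded below by a positive constant, so $d(\xi,\xi')\geq\sigma\Lambda^{-2L}=\delta$. Otherwise we may assume that $\xi=g^i(\zeta_a)$ with $i<h-2L$. If $\xi'\notin O_1$, then (S1) gives $d(\xi,\xi')\geq\sigma$. If $\xi'\in O_1$, then $g^L(\xi')\in O_g$, while $g^L(\xi)$ is at least $2\sigma$ away from $O_g$ by (S2). Hence $d(\xi,\xi')\geq2\sigma\Lambda^{-L}\geq\delta$.

Now let $x\in V$ and $\xi\in S$. If $\xi\notin O_1$, then $d(x,\xi)\geq2\sigma$ by (S1). Suppose that $\xi\in O_1$ and $d(x,\xi)<\delta$. We have $x=z_t$ for some $t<n$ in the trace of a retained pair. By \eqref{scales},
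$$
d(z_{t+L},g^L(\xi))\leq\Lambda^L\delta+\frac2N\sum_{i<L}\Lambda^i<2\sigma.
$$
This contradicts (S2), and \eqref{sep} is proved.

To each $\xi\in S$ we assign a grid point $\hat\xi$ with $d(\xi,\hat\xi)\leq2/N$. If $\xi=\zeta_a$, then $\hat\xi$ is the point of $R$ corresponding to $a$. This is unambiguous, because the points $\zeta_a$ are distinct by (S1). For all other $\xi$ we take $\hat\xi=P_N(\xi)$. Define
$$
g^*(x)=g(x)+\sum_{\xi\in S}c_\xi\,\chi\Big(\frac{x-\hat\xi}{\delta}\Big),\qquad c_\xi=\widehat{g(\xi)}-g(\hat\xi),
$$
where $c_\xi$ is regarded as a real number with $|c_\xi|\leq(2+2\Lambda)/N$. By \eqref{sep} and \eqref{b}, the summands have disjoint supports which avoid $V$, and
$$
\|g^*-g\|_{C^r}=O\Big(\frac1{N\delta^r}\Big)=o(1).
$$
The supports have total length at most $(p+\rho(h+1))\delta=o(1)$. So $g^*$ is affine on a subarc of $I$, and $g^*\in\cA$. Moreover $g^*=g$ on $V$, and $g^*(\hat\xi)=\widehat{g(\xi)}$ for $\xi\in S$.

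Extend $G$ from $V_0$ to $E_N$ by putting $G=P_N\circ g^*$ outside $V_0$. By Lemma~\ref{lem:flow}(a), $G$ is a rounding of $g^*$. The set $\hat O=\{\hat o:o\in O_g\}$ is a cycle of $G$, and $\dM(\mu_{\hat O},\mu_O)=O(\alpha)$. For $x\in V_0$ we have $G^{\tau(x)}(x)=\hat\zeta_{a(x)}$, and therefore
$$
G^m(x)=\widehat{g^m(\theta(x))}\quad\text{for all }m\geq\tau(x)+h.
$$
Since $g$ permutes $O_g$, it follows from \eqref{pi}, \eqref{phase} and \eqref{eta} that for all $m\geq n/\eta+h$,
\begin{align*}
\|G^m_*\Leb_N-\mu_{\hat O}\|&\leq\|\Leb_N-\pi_0\|+2\pi_0\{\tau>n/\eta\}+\|\theta_*\pi_0-\mu_{O_g}\|\\
&\leq6\eta+2p\sqrt{8\eta}<\eps.
\end{align*}
Here $n/\eta+h=O(\log N)$ and $\|g^*-f\|_{C^r}=o(1)$. Lemma~\ref{lem:ties}, applied to $g^*$ and $G$, gives the required map.
\end{proof}

\subsection{Typical expanding maps}
Fix an infinite set $\cN\subset\N$ and a sequence of positive integers $(m_N)$ with
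$$
m_N/\log N\to\infty.
$$
For an expanding map $f$ and a probability measure $\mu$ put
\begin{multline*}
D_N(f,\mu)=\sup_{m\geq m_N}\dM\big((f_N^m)_*\Leb_N,\mu\big)\\
+\sup_{m\geq m_N}\int\dM\Big(\frac1m\sum_{t=0}^{m-1}\delta_{f_N^t(x)},\mu\Big)\,d\Leb_N(x).
\end{multline*}
Thus $D_N(f,\mu)$ is small when, at all times $m\geq m_N$, both the image of the uniform measure and the Birkhoff averages of most grid points are close to $\mu$.

\begin{thm}\label{thm:gen}
Let $1\leq r<3$. A generic map $f\in\cE^r$ satisfies
\begin{equation}\label{main}
\liminf_{N\to\infty,\ N\in\cN}D_N(f,\mu)=0\quad\text{for every $f$-invariant probability measure }\mu.
\end{equation}
\end{thm}

\begin{proof}
We first show that $\cA$ is dense in $\cE^r$. Let $f\in\cE^\infty$. Since $f'$ is periodic, there is a point $c$ with $f''(c)=0$. For small $t>0$ put
\begin{equation}\label{flatten}
\psi_t(x)=\chi\Big(\frac{x-c}t\Big)\big(f(x)-f(c)-f'(c)(x-c)\big).
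\end{equation}
Then $f-\psi_t$ is affine near $c$. By Taylor's formula, $|\psi_t^{(k)}|=O(t^{3-k})$ for $0\leq k\leq3$. So $\psi_t\to0$ in $C^2$. For $2<r<3$, the H\"older seminorm of $\psi_t''$ with exponent $r-2$ is $O(t^{3-r})$. Hence $f-\psi_t\to f$ in $\cE^r$.

The space of lifts is a countable covering of $\cE^r$, so it suffices to find a residual set of lifts. Let $\mu_{p,k}(\tilde f)$ be the uniform measure on the $f$-orbit of $x_{p,k}(\tilde f)$. It depends continuously on $\tilde f$. For $p,i\geq1$ and $k\in\Z$, let $\mathcal U_{p,k,i}$ be the set of lifts $\tilde f$ for which there is $N\in\cN$, $N\geq i$, such that $f$ has no ties in $E_N$ and
$$
D_N(f,\mu_{p,k}(\tilde f))<1/i.
$$
This set is open, because $f_N$ is locally constant near a map without ties, and $D_N(f,\cdot)$ is $2$-Lipschitz.

To see that it is dense, take $f\in\cA$ with a lift $\tilde f$, and let $O$ be the orbit of $x_{p,k}(\tilde f)$. Given $\eps>0$ and an integer $r'\geq\max\{r,2\}$, apply Theorem~\ref{thm:pert} in the class $C^{r'}$. We obtain $C$ and, for each large $N\in\cN$, a map $g$ and a cycle $\hat O$. Put $m_0=\lceil C\log N\rceil$, so that $m_0=o(m_N)$. The first term of $D_N(g,\mu_O)$ is at most $2\eps$. All but a proportion $\eps$ of the grid points lie on $\hat O$ after $m_0$ steps. For such a point $x$,
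$$
\Big\|\frac1m\sum_{t=0}^{m-1}\delta_{g_N^t(x)}-\mu_{\hat O}\Big\|\leq\frac{2(m_0+p)}m.
$$
Hence $D_N(g,\mu_O)\leq5\eps$ for large $N$. Let $\tilde g$ be the lift of $g$ close to $\tilde f$. If $\eps$ is small, then $\mu_{p,k}(\tilde g)$ is close to $\mu_O$, and so $\tilde g\in\mathcal U_{p,k,i}$.

On the intersection of all the sets $\mathcal U_{p,k,i}$, the equality in \eqref{main} holds for the measures on periodic orbits. These are dense among invariant measures, and $D_N(f,\cdot)$ is $2$-Lipschitz for every $N$. So \eqref{main} follows.
\end{proof}

\begin{cor}\label{cor:lanford}
For a generic $C^2$ expanding map $f$ of the circle the following hold.
\begin{enumerate}
\item[(a)] For every sequence $m'_N\geq m_N$, each $f$-invariant probability measure is a limit point of the measures $(f_N^{m'_N})_*\Leb_N$, $N\in\cN$. In particular \eqref{question} fails.
\item[(b)] The set of limit points of the measures $\frac1{m_N}\sum_{t<m_N}(f_N^t)_*\Leb_N$, $N\in\cN$, is exactly the set of $f$-invariant probability measures.
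\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from the first term of $D_N$, since $f$ has more than one invariant measure. The second term of $D_N$ and the convexity of $\dM$ show that every invariant measure is a limit point in (b). Conversely, let $\nu_N$ be the measure in (b) and let $\Phi$ be $1$-Lipschitz. Then
$$
\Big|\int(\Phi\circ f-\Phi)\,d\nu_N\Big|\leq\frac1{2N}+\frac1{m_N},
$$
so every limit point is invariant.
\end{proof}

For example, take $m_N=\lceil\log N\log\log N\rceil$ and let $\cN$ be the set of powers of $2$. On a single residual set, \eqref{question} then fails for binary grids at all times $m\geq m_N$. This includes $m=\lceil(\log N)^2\rceil$, which satisfies Lanford's stronger condition $\log m\ll\log N$, and $m=\lceil N^{s}\rceil$ for each $0<s<\frac12$.

\begin{rem}
The time scale $\log N$ is optimal. Let $f\in\cE^2$ and $\Lambda=\max f'$. Then $d(f_N^m(P_Nx),f^m(x))=O(\Lambda^m/N)$, uniformly in $x$. Hence \eqref{question} holds whenever $m\to\infty$ and $m\leq c\log N$ with $c<1/\log\Lambda$.
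\end{rem}

\subsection{Smooth maps}
The assumption $r<3$ was used in Theorem~\ref{thm:gen} only to show that $\cA$ is dense. For $1\leq r\leq\infty$, let $\cA^r$ be the closure of $\cA$ in $\cE^r$. It is completely metrizable.

\begin{thm}\label{thm:smooth}
For every $1\leq r\leq\infty$, a generic map in $\cA^r$ satisfies \eqref{main}. Consequently, the $C^\infty$ expanding maps which satisfy \eqref{main} are dense in $\cE^r$ for every $r<3$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:pert} produces maps in $\cA$, by perturbations which are small in any prescribed $C^{r'}$ norm. So the sets $\mathcal U_{p,k,i}$ are open and dense among the lifts of maps in $\cA^r$, and the first assertion follows as before. For $r=\infty$ it shows that each map in $\cA$ is a $C^\infty$ limit of smooth maps satisfying \eqref{main}. For $r<3$ the set $\cA$ is dense in $\cE^r$, which gives the second assertion.
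\end{proof}

\begin{ex}
Let $f\in\cE^\infty$ and let $r\geq3$ be an integer. If $f''(c)=\dots=f^{(r)}(c)=0$ at some point $c$, then the functions \eqref{flatten} tend to $0$ in $C^r$, and so $f\in\cA^r$. Conversely, by compactness every map in $\cA^r$ has such a point. A generic $C^3$ map has none, which is why our argument stops at $r=3$.

The doubling map $f(x)=2x$ belongs to $\cA$. For odd $N$ its discretization is a permutation of $E_N$, so it preserves $\Leb_N$ and gives the correct statistics at all times. Nevertheless, Theorem~\ref{thm:pert} applies to every large $N$, odd or even. Given $r$ and $\eps$, there is a smooth map $g$ with $\|g-f\|_{C^r}<\eps$ whose discretization sends all but a proportion $\eps$ of $E_N$ to a single fixed point in $O(\log N)$ steps.
\end{ex}

\end{document}
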